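\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\adeg}{\widetilde{\deg}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Omt}{\widetilde{\Omega}}
\newcommand{\Tht}{\widetilde{\Theta}}
\newcommand{\bn}{\{0,1\}}
\newcommand{\ACz}{\mathsf{AC}^0}
\newcommand{\nul}{\mathrm{null}}
\newcommand{\pl}{\mathrm{pl}}
\DeclareMathOperator{\Q}{Q}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Adv}{Adv}
\DeclareMathOperator{\bs}{bs}
\DeclareMathOperator{\Dom}{Dom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
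\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Least Approximate Degree of a Function\\
with Linear Quantum Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how small the approximate degree of a total Boolean function can be when its quantum
query complexity is linear.  We construct functions $G:\bn^N\to\bn$ in $\ACz$ with
\[
   \Q(G)=\Theta(N)\qquad\text{and}\qquad \adeg(G)=\Ot(N^{1/4}).
\]
The exponent $1/4$ is the smallest possible.  The previous record among functions with nearly
linear quantum query complexity was $\Tht(N^{3/4})$, attained by surjectivity.  We also obtain
$\Q(G)=\Omt(\adeg(G)^4)$, which removes the $o(1)$ from the exponent in the separation of
Aaronson, Ben-David, and Kothari.

The upper bound uses a recent idea of Balodis: a polynomial can test whether a count vanishes at a
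cost of the square root of the count's range, and a random construction can make this range small
on every input.  We apply it to a search problem of $k$-sum type in which every candidate solution
has its own random target.  The targets leave the problem maximally hard for quantum algorithms,
but no input has many solutions.  This gives a DNF of polylogarithmic width with an optimal
quadratic gap between the two measures.

To reach the fourth root without lengthening the input, we introduce a cheat sheet whose cells
overlap in a table of linear size.  We prove that it preserves quantum hardness up to a constant
factor.
\end{abstract}

\section{Introduction}\label{sec:intro}

The polynomial method is one of the two main sources of quantum query lower bounds.  It rests on
the inequality $\adeg(f)\le2\Q(f)$ of Beals et al.~\cite{BBCMW}.  Here $\Q(f)$ is the
bounded-error quantum query complexity of $f$, and $\adeg(f)$ is the least degree of a real
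polynomial that is within $1/3$ of $f$ on every input.  Ambainis \cite{Amb} showed that the method
can lose a polynomial factor, and the size of this loss has been studied ever since.

We consider the extreme case.  Suppose that a total function of $N$ bits needs $\Omega(N)$ quantum
queries, so that reading the whole input is essentially optimal.  How small can its approximate
degree be?  The answer was known to lie between $N^{1/4}$ and $N$.  If $\Omt(N)$ queries count as
linear, it was known to lie between $N^{1/4}$ and $N^{3/4}$, up to logarithmic factors.  We show
that it is $\Tht(N^{1/4})$ under either reading.

\subsection{Background}\label{sec:background}

\paragraph{The fourth-root floor.}
Aaronson, Ben-David, Kothari, Rao, and Tal \cite{ABKRT} proved that every total function satisfies
\begin{equation}\label{eq:floor}
  \Q(f)\ \le\ \D(f)\ \le\ O\bigl(\adeg(f)^4\bigr),
\end{equation}
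where $\D$ is deterministic query complexity.  So $\Q(f)=\Omega(N)$ forces
$\adeg(f)=\Omega(N^{1/4})$.  With $\D$ or randomized query complexity in place of $\Q$, the pointer
functions of Ambainis et al.~\cite{ABBLSS} reach this floor up to logarithmic factors.  Those
functions have large quantum speedups, so they do not answer our question.

\paragraph{Two incomparable records.}
Surjectivity is an $\ACz$ function with quantum query complexity $\Tht(N)$ \cite{BM}.  Sherstov
\cite{SheAlg} showed that its approximate degree is $\Ot(N^{3/4})$, and Bun, Kothari, and Thaler
\cite{BKT} showed that this is tight.  To our knowledge, no function with $\Q(f)=\Omt(N)$ was known
to have polynomially smaller approximate degree.

Aaronson, Ben-David, and Kothari \cite{ABK} obtained a larger gap, $\Q(f)\ge\adeg(f)^{4-o(1)}$,
using cheat sheets.  However, the quantum query complexity of their function is only a small power
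of its input length.

\paragraph{The two obstacles.}
A cheat-sheet function has several copies of a hard base function, together with an array of
cells.  The values of the copies select a cell, and the function accepts if that cell certifies
those values.  Its approximate degree is roughly the cost of checking one cell.

The first obstacle is this check.  The base function in \cite{ABK} is built from $k$-sum, and its
certificates assert that certain $k$-sum instances have no solution.  No fast quantum test for such
an assertion is available.  The authors therefore iterate a smaller function, which costs the
$o(1)$ in the exponent.

The second obstacle is the array.  To protect the right cell from Grover search, the usual proof
needs at least $\Q(f)^2$ cells.  The input is then far longer than the lower bound.

\subsection{Our result}\label{sec:result}

\begin{theorem}\label{thm:main}
For every sufficiently large $N$ there is a total function $G_N:\bn^N\to\bn$ such that
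\[
  \Q(G_N)=\Theta(N)
  \qquad\text{and}\qquad
  \adeg(G_N)=O\bigl(N^{1/4}\log^5N\bigr).
\]
Moreover, $G_N$ has exact degree $\Ot(\sqrt N)$, and the family is in (nonuniform) $\ACz$.
\end{theorem}

By \eqref{eq:floor}, only the logarithmic factor can be improved.  The theorem also shows that the
known inequalities are the only constraints on the joint growth of the two measures and the input
length.

\begin{corollary}\label{cor:region}
Let $\sigma,\rho>0$ be constants.  There are total functions $f_N:\bn^N\to\bn$ with
$\adeg(f_N)=\Tht(N^\sigma)$ and $\Q(f_N)=\Tht(N^\rho)$ if and only if
$\sigma\le\rho\le\min\{1,4\sigma\}$.
\end{corollary}

Our basic building block settles the same question for DNFs of polylogarithmic width.

\begin{theorem}\label{thm:dnf}
For infinitely many $\nu$ there is a DNF $g$ of width $O(\log^2\nu)$ on $\nu$ variables with
$\Q(g)=\Theta(\nu)$ and $\adeg(g)=\Ot(\sqrt\nu)$.
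\end{theorem}

This too is optimal up to logarithmic factors.  A DNF $g$ of width $a$ satisfies
$\D(g)\le a\cdot\bs(g)\le O(a\cdot\adeg(g)^2)$, where $\bs$ is block sensitivity \cite{BBCMW,NS}.

\subsection{Proof overview}\label{sec:overview}

\paragraph{Many candidates, few solutions.}
Balodis \cite{Bal} separated certificate complexity from approximate degree by collecting many
checks into one low-degree count.  A random choice in his construction keeps the count small on all
inputs, and a Chebyshev polynomial then tests it against zero cheaply.

We use this idea against the first obstacle.  An ordinary $k$-sum instance can have a huge number of
solutions, because all candidates share one target.  We give each candidate an independent random
target instead.  A union bound shows that no $\nu$-bit input then meets more than $\nu$ targets.  So
a polynomial of degree $\Ot(\sqrt\nu)$ can confirm that there is no solution, although a quantum
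algorithm needs $\Omega(\nu)$ queries.  Composing this function with a two-rail version of itself
gives a base function on $2\nu^2$ bits.  It has linear quantum query complexity, and its certificates
are checked by one count of range $\Ot(\nu)$.

\paragraph{Overlapping cells.}
We replace the array by a table with logarithmically many rows.  An address specifies an offset in
each row, and the cell at that address is the bitwise XOR of the shifted rows.  A table of linear
size then holds a large polynomial number of cells, and each bit of a cell has logarithmic degree.
At most one cell can be valid, so we can add up the zero-tests of all cells.

\paragraph{The lower bound.}
We write certificates into one cell of an otherwise uniform table.  A quantum algorithm can detect
this only if the Fourier expansion of its state involves many of the rows behind a single bit of
that cell.  An algorithm with a small linear number of queries can achieve this only for a tiny
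fraction of the addresses.  An XOR lemma shows that it cannot aim at the correct one.  The same
planting argument proves the hardness of the DNF.

\subsection{Related work}\label{sec:related}

The cheat-sheet framework is from \cite{ABK}, and our base function is a variant of the composition
of block $k$-sum with $k$-sum used there.  Belovs and \v{S}palek \cite{BS} proved that, for constant
$k$, the hardness of $k$-sum survives giving each candidate its own target; see
Remark~\ref{rem:arrays}.  Reading a string as the XOR of shifted rows of a random table goes back to
Maurer's randomized cipher \cite{Mau}.  Our planting lemma follows the approach of Zhandry's
recording technique \cite{Zha} and of Belovs's extension to nonuniform inputs \cite{Bel}.  The XOR
lemma is a distributional form of one by Lee and Roland \cite{LR}, based on \v{S}palek's
multiplicative adversary \cite{Spa}.

Recent quartic or nearly quartic separations place certificate complexity \cite{AIK,BK} or
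randomized query complexity \cite{OAI} above $\Q$.  They do not bound $\Q$ from below in terms of
approximate degree.  For partial functions, Ambainis and Belovs \cite{AB} gave an exponential gap
between $\Q$ and degree.  By \eqref{eq:floor}, no such gap exists for total functions.

\subsection{Organization}\label{sec:org}

Section~\ref{sec:prelim} lists the tools we use.  Section~\ref{sec:tables} introduces tables and
proves the planting lemma.  Section~\ref{sec:base} constructs the DNF, the base function, and its
verifier.  Section~\ref{sec:assembly} proves Theorem~\ref{thm:main} and
Corollary~\ref{cor:region}.  The XOR lemma is proved in Appendix~\ref{app:xor}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Complexity measures}\label{sec:measures}

Logarithms are binary, $[m]$ denotes $\{1,\dots,m\}$, and a statement in square brackets denotes its
truth value in $\bn$.  A tilde over $O$, $\Omega$, or $\Theta$ hides polylogarithmic factors.  The
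degree of a real function on a Boolean cube is the degree of its multilinear representation.  A
function computed by a decision tree of depth $d$ has degree at most $d$.

A $t$-query quantum algorithm applies $U_tO_xU_{t-1}\cdots O_xU_0$ to a fixed state and then
measures.  The unitaries $U_i$ do not depend on the input $x$.  The oracle $O_x$ multiplies a basis
state with query index $i$ by $(-1)^{x_i}$, and acts trivially when the index is $0$.  For a partial
function $F$ with domain $\Dom(F)$, $\Q(F)$ is the least $t$ that achieves error at most $1/3$ on all
of $\Dom(F)$.

An \emph{adversary matrix} for a nonconstant $F$ is a nonzero real symmetric matrix $\Gamma$,
indexed by $\Dom(F)$, with $\Gamma_{x,x'}=0$ whenever $F(x)=F(x')$.  Let $\Gamma_i$ be $\Gamma$ with
the entries where $x_i=x'_i$ set to zero.  The adversary bound $\Adv(F)$ is the maximum of
$\|\Gamma\|/\max_i\|\Gamma_i\|$ over all adversary matrices.

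\subsection{Standard facts}\label{sec:facts}

The first tool is the Chebyshev zero-test \cite{NS}, in the form used in \cite{Bal}.

\begin{lemma}[Zero-test]\label{lem:zero}
For every integer $L\ge1$ there is a univariate polynomial $q_L$ of degree $O(\sqrt L)$ such that
$q_L(0)=1$ and $|q_L(z)|\le1/3$ for $1\le z\le L$.
\end{lemma}

\begin{proof}
Let $P$ be the Chebyshev polynomial of degree $d=\lceil\sqrt{2L}\,\rceil$, and put
\[
  q_L(z):=\frac{P\bigl(1+(1-z)/L\bigr)}{P(1+1/L)}.
\]
For $1\le z\le L$ the argument in the numerator lies in $[0,1]$, where $|P|\le1$.  Since $P$ is
convex on $[1,\infty)$ with $P(1)=1$ and $P'(1)=d^2$, the denominator is at least $1+d^2/L\ge3$.
\end{proof}

\begin{lemma}[Adversary bound and composition; \cite{HLS,Rei,LMRSS,Kim}]\label{lem:adv}
For all nonconstant partial Boolean functions $F$ and $F'$, we have $\Adv(F)=\Theta(\Q(F))$ and
$\Q(F\circ F')=\Theta(\Q(F)\Q(F'))$, with absolute constants.
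\end{lemma}

We need the XOR lemma of \cite{LR} with one input distribution that serves all subsets of the copies
at once.  Appendix~\ref{app:xor} proves it in this form.

\begin{lemma}[XOR lemma]\label{lem:xor}
For every nonconstant partial Boolean function $F$ there is a distribution $\mu$ on $\Dom(F)$ with
the following property.  Draw $x^{(1)},\dots,x^{(r)}$ independently from $\mu$, and let
$\theta\in[-1,1]$ be the output of a quantum algorithm that makes $t$ queries to these strings.  Then
for every $S\subseteq[r]$,
\[
  \Bigl|\E\Bigl[\theta\prod_{c\in S}(-1)^{F(x^{(c)})}\Bigr]\Bigr|
  \ \le\ e^{2t/\Adv(F)}\,3^{-|S|/2}.
\]
\end{lemma}

\section{Hiding a word in a table}\label{sec:tables}

\paragraph{Parameter conventions.}
From now on $n$ is a sufficiently large power of two, and
\[
  k:=16\log n,\qquad \kappa:=18\log n,\qquad \nu:=kn .
\]
An \emph{address} is a string in $\bn^\kappa$, so there are $n^{18}$ addresses.

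\subsection{Layouts}\label{sec:layouts}

\begin{definition}[Layout]\label{def:layout}
Let $1\le\ell\le m$.  A \emph{table} is an assignment $T$ of bits to the positions $[k]\times\Z_m$.
An \emph{$(m,\ell)$-layout} gives each address $\alpha$ offsets
$o_1(\alpha),\dots,o_k(\alpha)\in\Z_m$.  For $j\in[\ell]$ put
\[
  E_j(\alpha):=\{(s,\,o_s(\alpha)+j):s\in[k]\}.
\]
The \emph{word at $\alpha$} is the string $w_\alpha(T)\in\bn^\ell$ whose $j$th bit is the parity of
$T$ on $E_j(\alpha)$.  A set $J$ of positions \emph{exposes} $\alpha$ if
$|J\cap E_j(\alpha)|\ge k/4$ for some $j\in[\ell]$.
\end{definition}

For a fixed address, the $\ell$ sets $E_j(\alpha)$ are pairwise disjoint.  So $w_\alpha(T)$ is
uniform when $T$ is uniform.

\begin{lemma}[Good layouts]\label{lem:layout}
If $\ell\le\min\{m,n^2\}$ and $km\le n^3$, there is an $(m,\ell)$-layout in which every set of at
most $2^{-10}km$ positions exposes at most a $2n^{-14}$ fraction of the addresses.
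\end{lemma}

\begin{proof}
Choose all offsets independently and uniformly.  Fix $J$ with $|J|\le2^{-10}km$, and let $p_s$ be
the fraction of row $s$ that lies in $J$.  Then $\sum_sp_s\le2^{-10}k$.  By the AM--GM inequality,
the product of any $k/4$ of the $p_s$ is at most $(2^{-8})^{k/4}=2^{-2k}$.  There are at most $2^k$
ways to choose these rows, and $\ell$ ways to choose $j$.  So $J$ exposes a given address with
probability at most $\ell2^{-k}\le n^{-14}$.

These events are independent across the $n^{18}$ addresses.  By the Chernoff bound, more than $2n^4$
of them occur with probability at most $e^{-n^4/3}$.  A union bound over the at most $2^{n^3}$ sets
$J$ finishes the proof.
\end{proof}

We call such a layout \emph{good}.

\subsection{The planting lemma}\label{sec:planting}

The next lemma allows the algorithm a second input $x$, which may be correlated with both the
address and the planted word.

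\begin{lemma}[Planting]\label{lem:planting}
Fix an $(m,\ell)$-layout, and let $(x,\alpha,y)$ be a random triple consisting of a bit string, an
address, and a word.  Given this triple, the \emph{null} experiment draws $T$ uniformly.  The
\emph{planted} experiment draws $T$ uniformly subject to $w_\alpha(T)=y$.

Let $t\ge1$.  Suppose that, for every quantum algorithm that makes at most $t$ queries to $x$ and
outputs a set of at most $t$ positions, the output exposes $\alpha$ with probability at most $\eps$.
Then the acceptance probabilities of any $t$-query algorithm on $(x,T)$ in the two experiments differ
by at most $4t^2\sqrt\eps$.
\end{lemma}

\begin{proof}
First fix $(x,\alpha,y)$.  Every vector-valued function $\phi$ of the table has a Fourier expansion
$\phi(T)=\sum_J\chi_J(T)\phi_J$, where $\chi_J(T):=(-1)^{\sum_{p\in J}T_p}$.  The \emph{frequencies}
of $\phi$ are the sets $J$ with $\phi_J\ne0$.  Write $\|\phi\|_\nul^2$ and $\|\phi\|_\pl^2$ for the
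expectation of $\|\phi(T)\|^2$ in the two experiments.  Both $\|\cdot\|_\nul$ and $\|\cdot\|_\pl$ are
seminorms.

\emph{Light functions.}  Call $\phi$ \emph{light} if each of its frequencies meets each
$E_j(\alpha)$ in at most $k/4$ positions.  In the planted experiment, a character has mean zero
unless its set is a union of sets $E_j(\alpha)$.  The symmetric difference of two frequencies of a
light function meets each $E_j(\alpha)$ in at most $k/2$ positions.  It is therefore such a union
only if it is empty.  Expanding the square gives
\begin{equation}\label{eq:light}
  \|\phi\|_\pl^2=\sum_J\|\phi_J\|^2=\|\phi\|_\nul^2
  \qquad\text{for every light }\phi .
\end{equation}

\emph{Truncating the computation.}  Let $\psi_i(T)$ be the state of the algorithm after $U_i$.  Thus
$\psi_i=V_i\psi_{i-1}$, where $(V_i\phi)(T):=U_iO_{(x,T)}\phi(T)$.  The map $V_i$ preserves both
seminorms, and it changes each frequency by at most one position.  In particular, the frequencies of
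$\psi_i$ have size at most $i$.

Let $\Pi$ delete the frequencies that expose $\alpha$.  It is an orthogonal projection with respect
to $\|\cdot\|_\nul$.  Put
\[
  \eps_i:=\|(I-\Pi)\psi_i\|_\nul^2,\qquad \delta:=\sum_{i=1}^t\sqrt{\eps_i},
\]
and define
\[
  \phi_0:=\psi_0,\qquad \phi_i:=\Pi V_i\phi_{i-1},\qquad \eta_i:=(I-\Pi)V_i\phi_{i-1}.
\]
The frequencies of $\phi_{i-1}$ meet each $E_j(\alpha)$ in at most $k/4-1$ positions.  Hence
$\phi_i$ and $\eta_i$ are light.  Also,
\begin{align*}
  \psi_i-\phi_i&=(I-\Pi)\psi_i+\Pi V_i(\psi_{i-1}-\phi_{i-1}),\\
  \eta_i&=(I-\Pi)\psi_i-(I-\Pi)V_i(\psi_{i-1}-\phi_{i-1}).
\end{align*}
The first identity gives $\|\psi_i-\phi_i\|_\nul\le\sum_{h\le i}\sqrt{\eps_h}$ by induction.  The
second then gives $\|\eta_i\|_\nul\le\delta$, and \eqref{eq:light} gives $\|\eta_i\|_\pl\le\delta$.
Since $\psi_i-\phi_i=V_i(\psi_{i-1}-\phi_{i-1})+\eta_i$, the difference $\psi_t-\phi_t$ has size at
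most $t\delta$ in both seminorms.

Let $B$ be the accepting projector.  The function $B\phi_t$ is light, so its two seminorms agree.
Therefore $\|B\psi_t\|_\nul$ and $\|B\psi_t\|_\pl$ differ by at most $2t\delta$.  Both lie in
$[0,1]$, so their squares differ by at most $4t\delta$.  These squares are the acceptance
probabilities for the fixed triple.

\emph{Averaging.}  Consider the following algorithm, which queries only $x$.  It prepares a uniform
superposition of tables, runs the given algorithm through $U_i$, and measures the table register in
the Fourier basis.  It obtains $J$ with probability $\|(\psi_i)_J\|^2$.  Its output has size at most
$i$, and exposes $\alpha$ with probability exactly $\eps_i$.  By hypothesis, the average of $\eps_i$
over $(x,\alpha,y)$ is thus at most $\eps$.  Jensen's inequality gives
$\E[\delta]\le t\sqrt\eps$, and the lemma follows.
\end{proof}

We will apply the lemma with $t\le n^3$ and $\eps\le3n^{-14}$.  The difference is then at most $7/n$.

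\section{A hard function with a low-degree verifier}\label{sec:base}

This section proves the following theorem.  A \emph{descriptor} is a string $y\in\bn^{\ell_1}$, and
its first bit $\beta(y)$ is its \emph{claim} about the value of the function.

\begin{theorem}[Base function]\label{thm:base}
There are a partial function $F$ on $2\nu^2$ bits, a length $\ell_1=O(n\log^2n)$, and a function
$Z:\bn^{2\nu^2}\times\bn^{\ell_1}\to\Z$ such that:
\begin{enumerate}
  \item $\Adv(F)=\Omega(\nu^2)$;
  \item every $x\in\Dom(F)$ has a descriptor $y$ with $Z(x,y)=0$ and $\beta(y)=F(x)$;
  \item for every $x$, whether or not it is in $\Dom(F)$, all descriptors $y$ with $Z(x,y)=0$ make
  the same claim;
  \item $Z$ has degree $O(\log^2n)$, and $0\le Z\le O(n\log^2n)$ everywhere; and
  \item the predicate $[Z=0]$ is in $\ACz$, and for each fixed $y$ it depends on $O(n\log^3n)$ bits
  of $x$.
\end{enumerate}
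\end{theorem}

\subsection{A search problem with few solutions}\label{sec:sparse}

Fix a good $(n,2\kappa)$-layout, and view strings $u\in\bn^\nu$ as its tables.  Given a
\emph{target} $\tau_\gamma\in\bn^{2\kappa}$ for each address $\gamma$, define
\[
  M_\gamma(u):=[\,w_\gamma(u)=\tau_\gamma\,],\qquad
  W(u):=\sum_\gamma M_\gamma(u),\qquad
  g(u):=[\,W(u)\ne0\,].
\]
The function $M_\gamma$ depends only on the set $S_\gamma:=\bigcup_jE_j(\gamma)$, which has size
\[
  a:=2\kappa k=\Theta(\log^2n).
\]
Hence $g$ is a DNF of width $a$, and $\deg(W)\le a$.  Although $W$ has $n^{18}$ summands, its range
can be made small.

\begin{lemma}[Few solutions]\label{lem:few}
The targets can be chosen so that $W(u)<n$ for every $u\in\bn^\nu$.
\end{lemma}

\begin{proof}
Choose the targets independently and uniformly.  For a fixed $u$, the events $M_\gamma(u)=1$ are
independent, and each has probability $2^{-2\kappa}$.  So
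\[
  \Pr[W(u)\ge n]\le(2^\kappa)^n\,2^{-2\kappa n}=2^{-\kappa n}.
\]
There are $2^{kn}$ strings $u$, and $k<\kappa$.  The union bound is therefore less than $1$.
\end{proof}

Fix such targets.  The \emph{two-rail version} of $g$ is the partial function $g'$ on pairs
$(v_0,v_1)$ of $\nu$-bit strings given by
\[
  g'(v_0,v_1)=b\quad\Longleftrightarrow\quad g(v_b)=1\ \text{ and }\ g(v_{1-b})=0 .
\]

\begin{lemma}[Linear hardness]\label{lem:hard}
Both $\Q(g)$ and $\Q(g')$ are $\Omega(\nu)$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the uniform distribution on $\bn^\nu$.  Let $\mathcal P$ choose a uniform address
$\gamma$ and then a uniform $u$ with $w_\gamma(u)=\tau_\gamma$.  Under $\mathcal P$ we always have
$g=1$.  Under $\mathcal U$ we have $g=1$ with probability at most
$2^\kappa2^{-2\kappa}=2^{-\kappa}$.

Put $t:=\lfloor2^{-10}\nu\rfloor$.  The layout is good, so a set of at most $t$ positions chosen
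independently of $\gamma$ exposes $\gamma$ with probability at most $2n^{-14}$.  By
Lemma~\ref{lem:planting}, $t$ queries distinguish $\mathcal P$ from $\mathcal U$ with advantage at
most $7/n$.  This remains true when the algorithm can also query an independent string.  In
particular, $\Q(g)>t$.

It follows that the acceptance probabilities of a $t$-query algorithm on
$\mathcal P\times\mathcal U$ and on $\mathcal U\times\mathcal P$ are both within $7/n$ of its
acceptance probability on $\mathcal U\times\mathcal U$.  Except with probability $2^{-\kappa}$, we
have $g'=0$ under $\mathcal P\times\mathcal U$ and $g'=1$ under $\mathcal U\times\mathcal P$.  So
$\Q(g')>t$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dnf}]
Lemma~\ref{lem:hard} gives $\Q(g)=\Theta(\nu)$.  By Lemmas~\ref{lem:zero} and~\ref{lem:few}, the
polynomial $1-q_n(W)$ approximates $g$.  Its degree is $O(a\sqrt n)=\Ot(\sqrt\nu)$.
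\end{proof}

\subsection{The base function and its verifier}\label{sec:verifier}

\begin{definition}[Base function and verifier]\label{def:base}
Let $F:=g\circ g'$.  Its input $x$ consists of strings $x_{i,b}\in\bn^\nu$ for $i\in[\nu]$ and
$b\in\bn$.  A descriptor is a tuple
\[
  y=(\beta,u,\gamma_1,\dots,\gamma_\nu),
\]
where $\beta\in\bn$, $u\in\bn^\nu$, and the $\gamma_i$ are addresses.  Its length is
$\ell_1=1+\nu+\nu\kappa$.  Set $Z:=(1-\beta)Z_0+\beta Z_1$, where
\begin{align*}
  Z_0(x,y)&:=W(u)+\sum_{i=1}^\nu\bigl(1-M_{\gamma_i}(x_{i,u_i})\bigr),\\
  Z_1(x,y)&:=\bigl(1-M_{\gamma_1}(u)\bigr)+\sum_{i\in S_{\gamma_1}}W(x_{i,1-u_i}).
\end{align*}
\end{definition}

A claim of $0$ presents a string $u$ without solutions, and points to a solution on every rail that
$u$ selects.  A claim of $1$ presents a solution in $u$, and asserts that the $a$ rails which could
contradict it have no solutions.

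\begin{proposition}[Completeness and consistency]\label{prop:sound}
Items 2 and 3 of Theorem~\ref{thm:base} hold.
\end{proposition}

\begin{proof}
Let $x\in\Dom(F)$.  Put $u_i:=g'(x_{i,0},x_{i,1})$ and $\beta:=g(u)=F(x)$.  For every $i$ we have
$W(x_{i,u_i})>0$ and $W(x_{i,1-u_i})=0$.  If $\beta=0$, choose each $\gamma_i$ so that
$M_{\gamma_i}(x_{i,u_i})=1$.  If $\beta=1$, choose $\gamma_1$ so that $M_{\gamma_1}(u)=1$.  In both
cases $Z=0$.

Now let $x$ be arbitrary.  Suppose that $Z$ vanishes on two descriptors
$(0,u,\gamma_1,\dots)$ and $(1,u',\gamma'_1,\dots)$.  All summands in $Z_0$ and $Z_1$ are
nonnegative, so $M_{\gamma'_1}(u)=0$ and $M_{\gamma'_1}(u')=1$.  Hence $u_i=1-u'_i$ for some
$i\in S_{\gamma'_1}$.  The first descriptor gives $W(x_{i,u_i})>0$, while the second gives
$W(x_{i,u_i})=0$.  This is a contradiction.
\end{proof}

\begin{proposition}[Degree and range]\label{prop:range}
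Items 4 and 5 of Theorem~\ref{thm:base} hold.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:few} holds for every string, so it applies to arbitrary inputs and descriptors.  It
gives
\[
  0\le Z_0\le n+\nu\le an
  \qquad\text{and}\qquad
  0\le Z_1\le1+a(n-1)\le an .
\]

Expand each occurrence of $W$ into its summands, and write the sum in $Z_1$ as
\[
  \sum_{i\in[\nu]}\sum_\gamma\,[\,i\in S_{\gamma_1}\,]\,M_\gamma(x_{i,1-u_i}).
\]
This expresses $Z$ as a sum of polynomially many Boolean functions.  Each of them reads $\beta$, at
most one address field of $y$, and at most one bit $u_i$.  It then either stops or evaluates one
function $M_\gamma$ or its negation.  So $\deg(Z)\le a+\kappa+2$.

Each $M_\gamma$ is a conjunction of parity conditions on $O(\log n)$ bits, so it is in $\ACz$.  Each
summand uses $O(\log n)$ bits to select among such functions, so it is in $\ACz$ too.  The predicate
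$[Z=0]$ says that all summands vanish, and is therefore in $\ACz$.  Finally, for fixed $y$, each of
$Z_0$ and $Z_1$ depends on at most $a\nu$ bits of $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
Item 1 follows from Lemmas~\ref{lem:adv} and~\ref{lem:hard}.  The other items are
Propositions~\ref{prop:sound} and~\ref{prop:range}.
\end{proof}

\begin{remark}[Orthogonal arrays]\label{rem:arrays}
The same counting applies to $h$-sum for any constant $h\ge2$.  Put $q:=n^{2h}$, and give each
$h$-element set $S\subseteq[n]$ a target $\tau_S\in\Z_q$.  Accept $x\in\Z_q^n$ if
$\sum_{i\in S}x_i=\tau_S$ for some $S$.  For every choice of targets, this problem needs
$\Omega(n^{h/(h+1)})$ quantum queries, by the orthogonal-array theorem of \cite{BS}.

For random targets, a fixed $x$ has more than $2n$ solutions with probability at most
$(n^h/q)^{2n+1}<q^{-n}$.  So for some targets every input has at most $2n$ solutions.  In the binary
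encoding of $x$, the number of solutions has degree $O(\log n)$.  Lemma~\ref{lem:zero} then gives
approximate degree $O(\sqrt n\log n)$.  Thus approximate degree cannot prove the orthogonal-array
theorem for any $h\ge2$.
\end{remark}

\section{Proof of the main theorem}\label{sec:assembly}

\subsection{A cheat sheet of linear size}\label{sec:sheet}

Take $F$ and $Z$ from Theorem~\ref{thm:base}, and put
\[
  r:=16\kappa,\qquad m:=\nu^2,\qquad \ell:=r\ell_1=O(n\log^3n).
\]
Fix a good $(m,\ell)$-layout.  One exists by Lemma~\ref{lem:layout}, since $\ell\le n^2\le m$ and
$km\le n^3$.

Also fix a $\kappa\times r$ matrix $H$ over $\mathbb F_2$ such that $\xi^{\mathsf T}H$ has Hamming
weight at least $r/4$ for every nonzero $\xi\in\mathbb F_2^\kappa$.  By Hoeffding's inequality, a
random matrix fails this condition with probability at most $2^\kappa e^{-r/8}<1$.

\begin{definition}[The total function]\label{def:G}
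The input of $G$ consists of $r$ strings $x=(x^{(1)},\dots,x^{(r)})$, each of length $2\nu^2$, and a
table $T$ with $km$ positions.  For an address $\alpha$, split $w_\alpha(T)$ into descriptors
$y^{(1)},\dots,y^{(r)}$, and let $b\in\bn^r$ list their claims.  Put
\[
  Z^{\alpha}(x,T):=[\,Hb\ne\alpha\,]+\sum_{c=1}^rZ\bigl(x^{(c)},y^{(c)}\bigr).
\]
Then $G(x,T)=1$ if and only if $Z^\alpha(x,T)=0$ for some $\alpha$.
\end{definition}

The input length is
\begin{equation}\label{eq:length}
  N_n=(2r+k)\nu^2=\Theta(n^2\log^3n).
\end{equation}

\subsection{The upper bounds}\label{sec:upper}

\begin{proposition}\label{prop:upper}
The function $G$ is in $\ACz$, and it satisfies $\adeg(G)=O(\sqrt n\log^{11/2}n)$ and
$\deg(G)=O(n\log^4n)$.
\end{proposition}

\begin{proof}
Suppose that $Z^\alpha$ and $Z^{\alpha'}$ both vanish on an input.  By item 3 of
Theorem~\ref{thm:base}, the two words make the same list of claims $b$.  Hence $\alpha=Hb=\alpha'$.
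So on every input
\begin{equation}\label{eq:sum}
  G=\sum_\alpha[\,Z^\alpha=0\,].
\end{equation}

By item 4, $Z^\alpha$ takes values in $\{0,\dots,L\}$ for some $L=O(n\log^3n)$.  It has degree
$O(\log^2n)$ in $x$ and the bits of $w_\alpha(T)$.  Each bit of $w_\alpha(T)$ is a parity of $k$
table bits, so $\deg(Z^\alpha)=O(\log^3n)$.  Define
\[
  p:=\sum_\alpha q_L(Z^\alpha)^{\kappa+1}.
\]
Each summand is within $3^{-\kappa-1}$ of the corresponding summand in \eqref{eq:sum}.  Therefore
$|p-G|\le2^\kappa3^{-\kappa-1}\le1/3$ everywhere, and
\[
  \deg(p)=O\bigl(\kappa\cdot\sqrt L\cdot\log^3n\bigr)=O(\sqrt n\log^{11/2}n).
\]

A decision tree can evaluate $[Z^\alpha=0]$ by reading $k\ell$ table bits and then, by item 5,
$O(rn\log^3n)$ bits of $x$.  Together with \eqref{eq:sum}, this bounds the exact degree.

Finally, the bits of $w_\alpha(T)$ and the test $Hb=\alpha$ are functions of $O(\log n)$ bits.  By
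item 5, each $[Z^\alpha=0]$ is thus in $\ACz$, and $G$ is the disjunction of $n^{18}$ such
predicates.
\end{proof}

\subsection{The lower bound}\label{sec:lower}

\begin{proposition}\label{prop:lower}
$\Q(G)=\Omega(N_n)$.
\end{proposition}

\begin{proof}
Put
\[
  t:=\bigl\lfloor\min\{\,r\Adv(F)/100,\ 2^{-10}km\,\}\bigr\rfloor .
\]
Then $t\le n^3$, and $t=\Omega(N_n)$ by item 1 of Theorem~\ref{thm:base} and \eqref{eq:length}.

Draw $x^{(1)},\dots,x^{(r)}$ independently from the distribution $\mu$ of Lemma~\ref{lem:xor}.  Let
$b(x)$ list their values under $F$, and put $\alpha(x):=Hb(x)$.  Let $y(x)$ be the concatenation of
descriptors for these strings supplied by item 2.  We compare the two experiments of
Lemma~\ref{lem:planting} for the triple $(x,\alpha(x),y(x))$.

\emph{The value of $G$ separates the experiments.}  In the planted experiment $Z^{\alpha(x)}=0$, so
$G=1$.  In the null experiment, items 2 and 3 show that $G=1$ is possible only if the word at
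$\alpha(x)$ makes the claims $b(x)$.  This word is uniform, so $G=1$ with probability at most
$2^{-r}$.  The acceptance probabilities of an algorithm for $G$ must therefore differ by at least
$1/3-2^{-r}$.

\emph{The address is rarely exposed.}  Consider an algorithm that makes at most $t$ queries to $x$
and outputs a set $J$ of at most $t$ positions.  Expand the indicator of exposure as a function of
the address:
\[
  [\,J\text{ exposes }\alpha\,]=\sum_{\xi\in\mathbb F_2^\kappa}c_J(\xi)(-1)^{\xi\cdot\alpha}.
\]
All coefficients lie in $[-1,1]$.  Since the layout is good, $c_J(0)\le2n^{-14}$.

For $\xi\ne0$, let $S$ be the support of $\xi^{\mathsf T}H$.  Then $|S|\ge r/4$ and
$(-1)^{\xi\cdot\alpha(x)}=\prod_{c\in S}(-1)^{F(x^{(c)})}$.  Apply Lemma~\ref{lem:xor} to the
algorithm that computes $J$ and outputs $c_J(\xi)$.  Using $r=16\kappa$, we get
\[
  \bigl|\E\bigl[c_J(\xi)(-1)^{\xi\cdot\alpha(x)}\bigr]\bigr|
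  \ \le\ e^{r/50}\,3^{-r/8}
  \ =\ \bigl(e^{8/25}/9\bigr)^{\kappa}
  \ \le\ 4^{-\kappa}.
\]
Summing over $\xi$ gives
\[
  \Pr[\,J\text{ exposes }\alpha(x)\,]\le2n^{-14}+2^{-\kappa}\le3n^{-14}.
\]

By Lemma~\ref{lem:planting}, the acceptance probabilities of a $t$-query algorithm in the two
experiments differ by at most $7/n$.  This is less than $1/3-2^{-r}$, so $\Q(G)>t$.
\end{proof}

\subsection{Putting the bounds together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $N$, take the largest power of two $n$ with $N_n\le N$.  By \eqref{eq:length},
$N_n=\Theta(N)$.  Obtain $G_N$ by adding $N-N_n$ unused variables to $G$.
Proposition~\ref{prop:lower} gives $\Q(G_N)=\Theta(N)$.  Since
$\sqrt n=\Theta(N^{1/4}\log^{-3/4}N)$, Proposition~\ref{prop:upper} gives
\[
  \adeg(G_N)=O\bigl(N^{1/4}\log^{19/4}N\bigr),
\]
together with the exact degree bound and membership in $\ACz$.
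\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:region}]
The conditions are necessary because $\adeg(f)/2\le\Q(f)\le N$ and \eqref{eq:floor} hold for every
total $f$.  For sufficiency, if $\rho=\sigma$ take the parity of $\lfloor N^\rho\rfloor$ bits.
Otherwise put
\[
  N_1:=\lfloor N^{(4\sigma-\rho)/3}\rfloor,\qquad N_2:=\lfloor N^{4(\rho-\sigma)/3}\rfloor,
\]
and take the parity of $N_1$ disjoint copies of $G_{N_2}$.  This uses at most $N^\rho\le N$
variables.  Its quantum query complexity is $\Theta(N_1N_2)=\Theta(N^\rho)$ by Lemma~\ref{lem:adv}.

Sherstov proved that the parity of $N_1$ disjoint copies of a nonconstant total function $f$ has
approximate degree $\Theta(N_1\adeg(f))$; see \cite{SheRob} for the upper bound and \cite{SheDP} for
the lower bound.  By Theorem~\ref{thm:main} and \eqref{eq:floor}, here this is
$\Tht(N_1N_2^{1/4})=\Tht(N^\sigma)$.
\end{proof}

\begin{remark}[What remains]\label{rem:open}
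The layouts, the targets, and the matrix $H$ are chosen at random, so $G$ is not explicit.  We do not
know whether the logarithmic factor in Theorem~\ref{thm:main} can be removed.  We also make no claim
that the exact degree $\Ot(\sqrt N)$ is optimal.
\end{remark}

\appendix

\section{Proof of the XOR lemma}\label{app:xor}

\begin{proof}[Proof of Lemma~\ref{lem:xor}]
Write $A:=\Adv(F)$.  Take an optimal adversary matrix, scaled so that $\|\Gamma\|=1$ and
$\|\Gamma_i\|\le1/A$ for all $i$.  Let $Y$ be the diagonal matrix with entries $(-1)^{F(x)}$.  Then
$Y\Gamma Y=-\Gamma$, so the spectrum of $\Gamma$ is symmetric.  Hence there is a real unit vector $v$
with $\Gamma v=v$.  Put
\[
  \mu(x):=v_x^2,\qquad \Lambda:=2I-\Gamma .
\]
Note that $\Lambda\succeq I$ and $\Lambda v=v$.

Run the algorithm with an input register that starts in the state $v^{\otimes r}$.  For a joint
state $\Psi$, consider the quantity $\langle\Psi,(\Lambda^{\otimes r}\otimes I)\Psi\rangle$.  It is
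initially $1$, and the algorithm's own unitaries do not change it.

For a given query index, the oracle acts trivially or applies to one copy the diagonal matrix $O_i$
with entries $(-1)^{x_i}$.  We have
\[
  O_i\Lambda O_i=\Lambda+2\Gamma_i\preceq(1+2/A)\Lambda .
\]
Different query indices correspond to orthogonal subspaces of the algorithm's register.  So a query
multiplies our quantity by at most $1+2/A$.  The final state $\Psi$ therefore satisfies
\[
  \|\Psi'\|^2\le e^{2t/A},\qquad\text{where }\
  \Psi':=\bigl((\Lambda^{1/2})^{\otimes r}\otimes I\bigr)\Psi .
\]

The expectation in the lemma equals $\langle\Psi,(Y_S\otimes B)\Psi\rangle$.  Here $Y_S$ applies $Y$
to the copies in $S$, and $B$ is the output observable, which has norm at most $1$.  Rewrite this
expression in terms of $\Psi'$.  Each copy outside $S$ contributes a factor $\Lambda^{-1}$, of norm
at most $1$.  Each copy in $S$ contributes
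\[
  \Lambda^{-1/2}Y\Lambda^{-1/2}
  =Y(2I+\Gamma)^{-1/2}(2I-\Gamma)^{-1/2}
  =Y(4I-\Gamma^2)^{-1/2},
\]
of norm at most $3^{-1/2}$.  So the expectation has absolute value at most
$3^{-|S|/2}\|\Psi'\|^2\le3^{-|S|/2}e^{2t/A}$.
\end{proof}

\end{document}
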